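\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}

\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}

\title{Submajorization in the spectral order\\ and triangle inequalities for symmetric moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study suprema, in Olson's spectral order, of positive measurable operators affiliated with a semifinite von Neumann algebra. We show that the supremum of a finite family is submajorized by its sum, as conjectured by Bourin and Lee. For $\tau$-compact operators with prescribed spectral distributions we determine all possible distributions of the supremum. To a pair of such operators we attach a canonical coupling of their distributions, which computes their supremum and infimum and gives a refinement of Lidskii's inequality, with equality exactly for commuting pairs. As an application we obtain the optimal triangle inequalities for the maximal symmetric modulus. We also show that the Thompson type inequality conjectured by Bourin and Lee for this modulus fails with every constant. In fact, in dimension at least three, the quadratic mean is the only power mean of $|Z|$ and $|Z^*|$, of exponent $0<p\le\infty$, that satisfies such an inequality.
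\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be positive operators on a Hilbert space. In general they have no least upper bound for the usual operator order. Olson \cite{Ols} showed that one does obtain a lattice by comparing spectral projections instead (see Section \ref{sec orden} for definitions). The supremum $A\vee B$ in this \emph{spectral order} is a non-commutative version of the pointwise maximum of two functions. For matrices, Kato \cite{Kato} identified it with $\lim_n(A^n+B^n)^{1/n}$, and Ando \cite{Ando} obtained majorization relations for its eigenvalues.

\pausa
Recently, Bourin and Lee \cite{BL} completed Ando's results by proving that
\begin{equation}\label{eq BL}
A\vee B\prec_w A+B
\end{equation}
for positive matrices. Their proof combines Kato's formula with a subadditivity inequality for concave functions. They conjectured \cite[Conjecture 3.10]{BL} that \eqref{eq BL} holds for all positive $\tau$-measurable operators affiliated with a semifinite von Neumann algebra. They also asked \cite[Question 3.5]{BL} whether the two sides of \eqref{eq BL} have the same trace exactly when $A\wedge B=0$.

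\pausa
A second group of problems comes from Thompson's triangle inequality \cite{Tho}: for square matrices $A,B$ there are unitaries $U,V$ such that
\begin{equation}\label{eq Tho}
|A+B|\le U|A|U^*+V|B|V^* .
\end{equation}
In order to treat the left and right moduli on the same footing, one considers the \emph{symmetric moduli}
\[
|Z|_p=\Big(\frac{|Z|^p+|Z^*|^p}{2}\Big)^{1/p}\quad (0<p<\infty),\qquad |Z|_\infty=|Z|\vee|Z^*| .
\]
Zhang \cite{Z1} proved that \eqref{eq Tho} holds with $|\cdot|_2$ in place of $|\cdot|$. For $p=1$ there is a triangle inequality in the sense of submajorization with constant $\sqrt2$ \cite{BL2}, and this constant is sharp \cite{Z2}. For the maximal modulus $|\cdot|_\infty$, Bourin and Lee asked whether \eqref{eq Tho} holds up to a constant, possibly depending on the dimension, and they conjectured that the constant can be taken to be $1$ \cite[Question 3.11, Conjecture 3.12]{BL}.

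\pausa
In this paper we settle these problems. We work directly in the lattice of projections, so that no limit formula is needed and unbounded operators cause no additional difficulty. In this way \eqref{eq BL} follows, in full generality, from a short comparison of both sides with the direct sum (Theorem \ref{teo conj}). We go further in two directions. On the one hand, we solve the analogue of Horn's problem for suprema: we describe all the spectral distributions of $A_1\vee\dots\vee A_m$ that are compatible with given distributions of $\tau$-compact operators $A_k$ (Theorem \ref{teo horn}). On the other hand, to two positive $\tau$-compact operators we attach two functions $x,y$ on a measure space such that $x$, $y$, $\max\{x,y\}$ and $\min\{x,y\}$ are distributed as $A$, $B$, $A\vee B$ and $A\wedge B$, and such that
\[
x+y\prec_w A+B
\]
(Theorem \ref{teo lidskii}). This single relation contains both \eqref{eq BL} and Lidskii's inequality.

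\pausa
The conjecture on the maximal modulus turns out to be false: no constant works, even for $2\times2$ matrices. Moreover, Zhang's exponent $p=2$ is the only one for which some constant works in dimension $d\geq 3$ (Theorem \ref{teo p=2}). The correct inequality for $|\cdot|_\infty$ involves two unitary conjugates of each summand, and it is sharp (Theorem \ref{teo sust}).

\pausa
The text is arranged as follows. Section \ref{sec prel} collects the facts that we need on measurable operators and the spectral order. In Section \ref{sec sup} we describe the spectral structure of suprema and prove the first conjecture. In Section \ref{sec pos} we introduce the coupling and obtain the refinement of Lidskii's inequality. Section \ref{sec apl} deals with symmetric moduli. The measure theoretic construction of the coupling is postponed to an appendix.

\section{Preliminaries}\label{sec prel}

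\noindent{\bf General notation}

\pausa
Throughout, $\cM$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, and $\cP$ is the cone of positive $\tau$-measurable operators affiliated with $\cM$. A projection $q\in\cM$ is called $\tau$-finite if $\tau(q)<\infty$. We write $M_d$ for the complex $d\times d$ matrices, and $\lambda_1(X)\ge\dots\ge\lambda_d(X)$ for the eigenvalues of a positive $X\in M_d$. For standard facts on measurable operators we refer to \cite{FK}.

\subsection{Projections}

Given projections $p,q\in\cM$, Kaplansky's formula says that $p\vee q-q$ and $p-p\wedge q$ are equivalent. Hence
\begin{equation}\label{eq kap}
\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q).
\end{equation}
If $p'\le p$ is another projection, then
\begin{equation}\label{eq lip}
\tau(p\vee q-p'\vee q)\le\tau(p-p')\qquad\text{and}\qquad \tau(p\wedge q-p'\wedge q)\le\tau(p-p').
\end{equation}
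Indeed, apply Kaplansky's formula to the pair $(p-p',\,p'\vee q)$ for the first inequality, and to the pair $(p\wedge q,\,p')$ for the second. Finally,
\begin{equation}\label{eq qpq}
\tau(qpq)\ge\tau(p\wedge q),
\end{equation}
and if $q$ is $\tau$-finite then equality forces $pq=qp$. To see this, put $r=p\wedge q$ and notice that $qpq-r=(pq-r)^*(pq-r)$.

\subsection{Distributions and submajorization}

For $A\in\cP$ and $t\in\R$ let $e_A(t)=1_{(t,\infty)}(A)$ and $d_A(t)=\tau(e_A(t))$. In particular, $e_A(t)=1$ for $t<0$. The \emph{distribution} of $A$ is the Borel measure $\nu_A(E)=\tau(1_E(A))$ on $(0,\infty)$. We say that $A$ is $\tau$-compact, and write $A\in\cP_0$, if $d_A(t)<\infty$ for all $t>0$. If $\tau(1)<\infty$ then $\cP_0=\cP$. By normality of $\tau$,
\begin{equation}\label{eq capas}
\tau(qAq)=\int_0^\infty\tau(q\,e_A(t)\,q)\,dt\qquad\text{for every projection } q\in\cM .
\end{equation}

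\pausa
The singular value function of $A$ is $\mu_s(A)=\inf\{t\ge0: d_A(t)\le s\}$, $s>0$. We say that $A$ is \emph{submajorized} by $B$, and write $A\prec_wB$, if
\[
\int_0^s\mu_u(A)\,du\le\int_0^s\mu_u(B)\,du\qquad\text{for all } s>0 .
\]
Here $A$ and $B$ may be affiliated with different algebras. It will be convenient to work with the mass of $A$ above the level $\lambda>0$, namely
\[
h_A(\lambda)=\tau\big((A-\lambda)_+\big)=\int_\lambda^\infty d_A(t)\,dt=\int_0^\infty(\mu_u(A)-\lambda)_+\,du\ \in[0,\infty].
\]
Since $\int_0^s\mu_u(A)\,du=\inf_{\lambda>0}\,(\lambda s+h_A(\lambda))$, we have that
\begin{equation}\label{eq crit}
h_A\le h_B\ \text{ on }(0,\infty)\quad\Longrightarrow\quad A\prec_wB .
\end{equation}
The following is a form of Ky Fan's maximum principle.

\begin{lem}\label{lem fan}
Let $S\in\cP$ and $\lambda>0$. Then
\[
h_S(\lambda)=\sup\{\tau(qSq)-\lambda\,\tau(q):\ q\text{ a $\tau$-finite projection}\},
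\]
and the supremum is unchanged if we also require $q\le e_S(\lambda)$. If $h_S(\lambda)<\infty$ and $q$ attains the supremum, then $e_S(\lambda)\le q\le1_{[\lambda,\infty)}(S)$.
\end{lem}

\begin{proof}
Let $S_+=(S-\lambda)_+$ and $S_-=(\lambda-S)_+$, so that $S_-$ is bounded. For a $\tau$-finite projection $q$,
\[
\tau(qSq)-\lambda\tau(q)=\tau(qS_+q)-\tau(qS_-q),\qquad h_S(\lambda)=\tau(qS_+q)+\tau(q^\perp S_+q^\perp).
\]
Thus $\tau(qSq)-\lambda\tau(q)\le h_S(\lambda)$. When $h_S(\lambda)$ is finite, equality means that $S_+q^\perp=0$ and $S_-q=0$, which is the last claim. Finally, if $q_i$ is a net of $\tau$-finite projections increasing to $e_S(\lambda)$, then $S_-q_i=0$ and $\tau(q_iS_+q_i)=\tau(S_+^{1/2}q_iS_+^{1/2})$ increases to $\tau(S_+)$.
\end{proof}

\subsection{The spectral order}\label{sec orden}

For $A,B\in\cP$ one writes $A\preceq B$ if $e_A(t)\le e_B(t)$ for all $t$. This implies $A\le B$. The lattice operations for $\preceq$ are determined by
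\[
e_{A\vee B}(t)=e_A(t)\vee e_B(t),\qquad e_{A\wedge B}(t)=\bigvee_{t'>t}\big(e_A(t')\wedge e_B(t')\big)
\]
(see \cite{Ols}). Both families are non-increasing and right continuous. By \eqref{eq kap} their traces tend to $0$ as $t\to\infty$, so they define elements of $\cP$. If $\cM$ is commutative, then $A\vee B$ and $A\wedge B$ are the pointwise maximum and minimum.

\section{Spectral structure of suprema}\label{sec sup}

We first determine the possible distributions of a supremum. In contrast with the corresponding problem for sums, commuting families already produce all of them.

\begin{teo}[Distributions of suprema]\label{teo horn}
Let $\nu_1,\dots,\nu_m$ and $\nu$ be Borel measures on $(0,\infty)$ that are finite on $(t,\infty)$ for each $t>0$. The following are equivalent:
\begin{enumerate}
\item There exist $(\cM,\tau)$ and $A_1,\dots,A_m\in\cP_0$ with distributions $\nu_1,\dots,\nu_m$ such that $A_1\vee\dots\vee A_m$ has distribution $\nu$.
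\item $\nu\le\nu_1+\dots+\nu_m$ as measures, and $\nu(t,\infty)\ge\nu_k(t,\infty)$ for all $t>0$ and all $k$.
\item Item 1 holds with a commutative algebra $\cM$.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly item 3 implies item 1. Assume item 1. The inequalities for the tails hold because $e_{A_k}(t)\le\bigvee_je_{A_j}(t)$. Let $0<s<t$. We pass from $\bigvee_ke_{A_k}(s)$ to $\bigvee_ke_{A_k}(t)$ by changing one projection at a time, and we apply \eqref{eq lip} at each step. This gives $\nu(s,t]\le\sum_k\nu_k(s,t]$. As this holds for all such intervals, $\nu\le\sum_k\nu_k$.

\pausa
Assume now item 2. Let $w:(0,\infty)\to[0,1]$ be a density of $\nu$ with respect to $\sum_k\nu_k$, and set
\[
\alpha_k=w\,\nu_k,\qquad\beta_k=\nu_k-\alpha_k,\qquad\gamma_k=\nu-\alpha_k=\sum_{j\ne k}\alpha_j .
\]
By hypothesis, $\beta_k(t,\infty)\le\gamma_k(t,\infty)$ for all $t>0$. Let $X_k$ be a copy of $(0,\infty)\times[0,1]$ with the measure $\alpha_k\otimes du$, and let $X$ be the disjoint union of $X_1,\dots,X_m$. The function $c(t,u)=t$ on $X$ has distribution $\nu$.

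\pausa
Fix $k$. On $X\setminus X_k$ the pair $(t,u)$ is distributed according to $\gamma_k\otimes du$. Hence the distributional transform
\[
r_k(t,u)=\gamma_k(t,\infty)+u\,\gamma_k(\{t\})
\]
carries the measure of $X\setminus X_k$ to Lebesgue measure on the interval $(0,\gamma_k(0,\infty))$. Let $b_k(s)=\inf\{t>0:\beta_k(t,\infty)\le s\}$, so that for $t>0$ we have $b_k(s)>t$ if and only if $s<\beta_k(t,\infty)$. Define
\[
f_k=c\ \text{ on }X_k,\qquad f_k=b_k\circ r_k\ \text{ on }X\setminus X_k .
\]
The first piece has distribution $\alpha_k$. The second has distribution $\beta_k$, because $\beta_k(t,\infty)\le\gamma_k(0,\infty)$ for all $t>0$. So $f_k$ has distribution $\nu_k$. Moreover, $\beta_k(t,\infty)\le\gamma_k(t,\infty)\le r_k(t,u)$ shows that $f_k\le c$ on $X\setminus X_k$. Therefore $\max_kf_k=c$, and item 3 holds with $\cM=L^\infty(X)$.
\end{proof}

\pausa
The next result proves \cite[Conjecture 3.10]{BL}. Notice that no compactness is assumed. The second inequality in \eqref{eq cadena} is a case of Rotfel'd's trace inequality \cite{Rot}, whose semifinite versions are known (see \cite{BK,FK}); we include the usual short argument.

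\begin{teo}[Suprema and sums]\label{teo conj}
Let $A_1,\dots,A_m\in\cP$, and put $C=A_1\vee\dots\vee A_m$ and $S=A_1+\dots+A_m$. Then
\begin{equation}\label{eq cadena}
h_C(\lambda)\le\sum_{k=1}^mh_{A_k}(\lambda)\le h_S(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
Consequently, $C\prec_wA_1\oplus\dots\oplus A_m\prec_wS$.
\end{teo}

\begin{proof}
By \eqref{eq kap} we have $d_C\le\sum_kd_{A_k}$. Integrating over $(\lambda,\infty)$ gives the first inequality.

\pausa
For the second, consider $\cM\otimes M_m$ with the trace $\tau\otimes\tr$ and matrix units $E_{jk}$. Let $T=\sum_kA_k^{1/2}\otimes E_{k1}$. Then $T^*T=S\otimes E_{11}$, and the diagonal entries of $TT^*$ are $A_1,\dots,A_m$. By the polar decomposition, $h_{TT^*}=h_{T^*T}=h_S$. Given $\tau$-finite projections $q_1,\dots,q_m$, we apply Lemma \ref{lem fan} to $TT^*$ and $\sum_kq_k\otimes E_{kk}$ and get
\[
\sum_k\big(\tau(q_kA_kq_k)-\lambda\tau(q_k)\big)\le h_S(\lambda).
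\]
Taking the supremum over each $q_k$ proves \eqref{eq cadena}. The middle term in \eqref{eq cadena} is the function $h$ of the direct sum, so the last claim follows from \eqref{eq crit}.
\end{proof}

\section{Relative position of two operators and Lidskii's inequality}\label{sec pos}

Theorem \ref{teo conj} ignores the overlap of the spectral projections. For example, it is far from an equality when $A_1=A_2$. In this section we keep track of that overlap.

\subsection{The coupling}

\begin{nota}\label{nota}
In what follows we consider:
\begin{enumerate}
\item two operators $A,B\in\cP_0$;
\item the set $\Omega=[0,\infty)^2\setminus\{(0,0)\}$, with coordinate functions $x$ and $y$;
\item \emph{admissible pairs}, that is, pairs $(s,t)$ of non-zero real numbers with $\max\{s,t\}>0$;
\item for an admissible pair, the set $Q(s,t)=\{(x,y)\in\Omega: x>s,\ y>t\}$ and the $\tau$-finite projection $p(s,t)=e_A(s)\wedge e_B(t)$.
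\end{enumerate}
\end{nota}

\begin{pro}\label{pro pi}
There is a unique Borel measure $\pi=\pi_{A,B}$ on $\Omega$ such that $\pi(Q(s,t))=\tau(p(s,t))$ for every admissible pair.
\end{pro}

\noindent The proof is given in the appendix. The main property of $\pi$ is that it also computes the traces of suprema of the projections $p(s,t)$.

\begin{lem}\label{lem escalera}
For a finite set $\Gamma$ of admissible pairs, let $Q_\Gamma=\bigcup_{(s,t)\in\Gamma}Q(s,t)$ and $p_\Gamma=\bigvee_{(s,t)\in\Gamma}p(s,t)$. Then $\tau(p_\Gamma)=\pi(Q_\Gamma)$.
\end{lem}

\begin{proof}
If a pair in $\Gamma$ dominates another one in both coordinates, we may discard it without changing $Q_\Gamma$ or $p_\Gamma$. So assume that $\Gamma=\{(s_j,t_j)\}_{j=1}^n$ with $s_1<\dots<s_n$ and $t_1>\dots>t_n$. We use induction on $n$, the case $n=1$ being the definition of $\pi$. Let $\Gamma'$ consist of the first $n-1$ pairs. We claim that
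\[
p_{\Gamma'}\wedge p(s_n,t_n)=p(s_n,t_{n-1}).
\]
The inequality $\le$ holds since $p_{\Gamma'}\le e_B(t_{n-1})$ and $p(s_n,t_n)\le e_A(s_n)$. The inequality $\ge$ holds since $p(s_n,t_{n-1})$ lies below both $p(s_{n-1},t_{n-1})$ and $p(s_n,t_n)$. For the same reasons, $Q_{\Gamma'}\cap Q(s_n,t_n)=Q(s_n,t_{n-1})$. By \eqref{eq kap} and the inductive hypothesis,
\[
\tau(p_\Gamma)=\pi(Q_{\Gamma'})+\pi(Q(s_n,t_n))-\pi(Q(s_n,t_{n-1}))=\pi(Q_\Gamma).\qedhere
\]
\end{proof}

\begin{cor}\label{cor modular}
On $(\Omega,\pi)$, the functions $x$, $y$, $\max\{x,y\}$ and $\min\{x,y\}$ have the distributions of $A$, $B$, $A\vee B$ and $A\wedge B$, respectively. In particular,
\[
\nu_{A\vee B}+\nu_{A\wedge B}=\nu_A+\nu_B\qquad\text{and}\qquad\tau(A\vee B)+\tau(A\wedge B)=\tau(A+B).
\]
Hence, if $\tau(A+B)<\infty$, then $\tau(A\vee B)=\tau(A+B)$ if and only if $A\wedge B=0$.
\end{cor}

\begin{proof}
Let $t>0$. The pairs $(t,-1)$ and $(-1,t)$ give $\pi(x>t)=d_A(t)$ and $\pi(y>t)=d_B(t)$. Lemma \ref{lem escalera}, applied to the set formed by these two pairs, gives $\pi(\max\{x,y\}>t)=d_{A\vee B}(t)$. Also,
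\[
d_{A\wedge B}(t)=\sup_{t'>t}\pi(Q(t',t'))=\pi(\min\{x,y\}>t).
\]
The identities now follow from the corresponding pointwise identities on $\Omega$, and the last claim from the faithfulness of $\tau$.
\end{proof}

\noindent The last statement answers \cite[Question 3.5]{BL} in the affirmative.

\subsection{Majorization and the case of equality}

We estimate $A+B$ from below by compressing it to a projection built from intersections of spectral subspaces. This is the method of Hersch and Zwahlen \cite{HZ}, which was used in finite von Neumann algebras by Bercovici and Li \cite{BeLi}. Here we use the exact traces of the intersections, rather than the lower bounds given by counting dimensions.

\begin{teo}[Refined Lidskii inequality]\label{teo lidskii}
With Notations \ref{nota}, for every $\lambda>0$,
\begin{equation}\label{eq lid}
\int_\Omega(x+y-\lambda)_+\,d\pi\le h_{A+B}(\lambda).
\end{equation}
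Thus $A\vee B\prec_wx+y\prec_wA+B$. If $\tau(A+B)<\infty$, then equality holds in \eqref{eq lid} for all $\lambda>0$ if and only if the spectral projections of $A$ and $B$ commute.
\end{teo}

\begin{proof}
Let $S=A+B$ and $V=\{x+y>\lambda\}$. Then $\pi(V)\le d_A(\lambda/2)+d_B(\lambda/2)<\infty$. The set $V$ is the union of the sets $Q(s,t)$ over the rational admissible pairs with $s+t\ge\lambda$. Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be finite sets that exhaust these pairs, and let $q=\sup_np_{\Gamma_n}$. By Lemma \ref{lem escalera}, $\tau(q)=\pi(V)$.

\pausa
Given $r>0$, let $\Gamma_n^r=\{(\max\{s,r\},t):(s,t)\in\Gamma_n\}$. Then $p_{\Gamma_n^r}\le q\wedge e_A(r)$ and $Q_{\Gamma_n^r}=Q_{\Gamma_n}\cap\{x>r\}$. Using \eqref{eq qpq} and Lemma \ref{lem escalera}, and letting $n\to\infty$, we get
\begin{equation}\label{eq nivel}
\tau(q\,e_A(r)\,q)\ge\tau(q\wedge e_A(r))\ge\pi(V\cap\{x>r\}).
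\end{equation}
Integrating in $r$ and using \eqref{eq capas} gives $\tau(qAq)\ge\int_Vx\,d\pi$. In the same way, $\tau(qBq)\ge\int_Vy\,d\pi$. By Lemma \ref{lem fan},
\begin{equation}\label{eq final}
h_S(\lambda)\ge\tau(qSq)-\lambda\tau(q)\ge\int_V(x+y-\lambda)\,d\pi ,
\end{equation}
which is \eqref{eq lid}. The submajorization relations follow from \eqref{eq crit}, Corollary \ref{cor modular} and the inequality $\max\{x,y\}\le x+y$.

\pausa
If the spectral projections of $A$ and $B$ commute then, by uniqueness, $\pi$ is the trace of their joint spectral measure restricted to $\Omega$, and equality holds in \eqref{eq lid}. Conversely, assume that $\tau(S)<\infty$ and that equality holds for all $\lambda$. Take $\lambda>0$ with $1_{\{\lambda\}}(S)=0$; this excludes only countably many values. Equality in the first step of \eqref{eq final} gives $q=e_S(\lambda)$, by Lemma \ref{lem fan}. Equality in the second step forces equality in \eqref{eq nivel} for almost every $r>0$. For these $r$, the equality case of \eqref{eq qpq} shows that $e_S(\lambda)$ commutes with $e_A(r)$. By right continuity, all the spectral projections of $S$ and $A$ commute. So $B=S-A$ is affiliated with the commutative algebra that they generate.
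\end{proof}

\begin{cor}\label{cor convexa}
Let $A,B\in\cP$ with $\tau(A+B)<\infty$, and let $\varphi:[0,\infty)\to[0,\infty)$ be convex with $\varphi(0)=0$. Then
\[
\tau(\varphi(A\vee B))\le\int_\Omega\varphi(x+y)\,d\pi\le\tau(\varphi(A+B)).
\]
If $\varphi$ is strictly convex and the last two terms are finite and equal, then the spectral projections of $A$ and $B$ commute.
\end{cor}

\begin{proof}
The first inequality holds because $\varphi$ is non-decreasing. For the second, write $\varphi(t)=at+\int_{(0,\infty)}(t-\lambda)_+\,d\rho(\lambda)$, with $a\ge0$ and $\rho$ a positive measure. Since $\int(x+y)\,d\pi=\tau(A+B)$, it suffices to integrate \eqref{eq lid} against $\rho$. If $\varphi$ is strictly convex then $\rho$ has full support. Both sides of \eqref{eq lid} are continuous in $\lambda$, so equality of the integrals gives equality in \eqref{eq lid} for all $\lambda$.
\end{proof}

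\begin{rem}
Let $A,B\in M_d$ be positive definite. Then $\pi$ is integer valued, so it counts the points $(\lambda_i(A),\lambda_{\sigma(i)}(B))$ for some permutation $\sigma$. This is the classical Jordan--H\"older (or Bruhat) relative position of the two spectral flags. Theorem \ref{teo lidskii} and the rearrangement inequality for vectors give
\[
\big(\lambda_i(A)+\lambda_{d+1-i}(B)\big)_i\ \prec\ \big(\lambda_i(A)+\lambda_{\sigma(i)}(B)\big)_i\ \prec\ \big(\lambda_i(A+B)\big)_i ,
\]
where $\prec$ means $\prec_w$ together with equality of the sums. The relation between the outer terms is Lidskii's inequality, whose equality case was determined in \cite{MRS}. The first two vectors agree for flags in general position, and the last two agree up to order exactly for commuting matrices.
\end{rem}

\section{Applications: triangle inequalities for symmetric moduli}\label{sec apl}

\subsection{Thompson's inequality characterizes the quadratic modulus}

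For $0<p\le\infty$, let $c_p(d)\in[1,\infty]$ be the infimum of the constants $c$ such that for all $A,B\in M_d$ there are unitaries $U,V$ with
\begin{equation}\label{eq cp}
|A+B|_p\le c\,\big(U|A|_pU^*+V|B|_pV^*\big).
\end{equation}
We set $c_p(d)=\infty$ if there is no such constant. Zhang's theorem \cite{Z1} states that $c_2(d)=1$, and \cite[Conjecture 3.12]{BL} asserts that $c_\infty(d)=1$.

\begin{teo}\label{teo p=2}
We have $c_p(d)=\infty$ if $2<p\le\infty$ and $d\ge2$, and also if $0<p<2$ and $d\ge3$. Hence, for $d\ge3$, the constant $c_p(d)$ is finite if and only if $p=2$.
\end{teo}

\begin{proof}
By Weyl's inequalities, \eqref{eq cp} implies
\begin{equation}\label{eq weyl}
\lambda_{i+j-1}(|A+B|_p)\le c\,\big(\lambda_i(|A|_p)+\lambda_j(|B|_p)\big).
\end{equation}
Let $u_1,\dots,u_d$ be the canonical basis of $\C^d$. For $0<\theta<\pi/2$ put $v=\cos\theta\,u_1+\sin\theta\,u_2$ and $R=u_1v^*$. Then $|R|=vv^*$ and $|R^*|=u_1u_1^*$. The average of these two projections has non-zero eigenvalues $\cos^2(\theta/2)$ and $\sin^2(\theta/2)$, and their supremum is a projection of rank two. So, with the convention $2/\infty=0$,
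\begin{equation}\label{eq R}
\lambda_2(|R|_p)=\sin^{2/p}(\theta/2).
\end{equation}

\pausa
Assume that $2<p\le\infty$. Take $A=u_1u_1^*$ and $B=R-A=u_1(v-u_1)^*$. Then $\lambda_2(|A|_p)=0$ and $\lambda_1(|B|_p)\le\|B\|=2\sin(\theta/2)$. With $i=2$ and $j=1$, \eqref{eq weyl} gives
\[
\sin^{2/p}(\theta/2)\le2c\,\sin(\theta/2),
\]
which is false for small $\theta$.

\pausa
Assume now that $0<p<2$ and $d\ge3$. Take $A=R$ and $B=-ww^*$, where $w=\cos\theta\,u_1+\sin\theta\,u_3$. Then $\lambda_2(|B|_p)=0$, so \eqref{eq weyl} with $i=j=2$, together with \eqref{eq R}, gives
\begin{equation}\label{eq o}
\lambda_3(|A+B|_p)\le c\,\sin^{2/p}(\theta/2)=o(\theta)\qquad\text{as }\theta\to0 .
\end{equation}
On the other hand,
\[
\lim_{\theta\to0}\frac{A+B}{\theta}=Z_0,\qquad\text{where}\quad Z_0=u_1(u_2-u_3)^*-u_3u_1^* .
\]
Within the span of $u_1,u_2,u_3$, the kernel of $Z_0$ is $\C(u_2+u_3)$ and the kernel of $Z_0^*$ is $\C u_2$. These kernels meet only at $0$, so $|Z_0|^p+|Z_0^*|^p$ has rank three. The map $Z\mapsto|Z|_p$ is continuous and positively homogeneous. Hence $\theta^{-1}\lambda_3(|A+B|_p)\to\lambda_3(|Z_0|_p)>0$, which contradicts \eqref{eq o}.
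\end{proof}

\begin{rem}
In \cite[Conjecture 3.13]{BL}, a Thompson type inequality with constant $\sqrt2$ is recorded as a conjecture of Zhang. It is printed there for $|\cdot|_2$, and in that form it follows from $c_2(d)=1$. The context suggests that $|\cdot|_1$ is meant. In that form it is false for $d\ge3$, by Theorem \ref{teo p=2}.
\end{rem}

\subsection{Optimal inequalities for the maximal modulus}

\begin{teo}\label{teo sust}
\begin{enumerate}
\item For all $\tau$-measurable operators $Z_1,\dots,Z_m$,
\[
|Z_1+\dots+Z_m|_\infty\prec_w2\,\big(|Z_1|_\infty+\dots+|Z_m|_\infty\big).
\]
\item For all $A,B\in M_d$ there are unitaries $U_1,U_2,V_1,V_2$ such that
\[
|A+B|_\infty\le\sum_{l=1}^2\big(U_l|A|_\infty U_l^*+V_l|B|_\infty V_l^*\big).
\]
\end{enumerate}
Already for two $2\times2$ matrices, neither right hand side can be multiplied by a constant smaller than $1$. Moreover, item 2 fails with every multiplicative constant if only one conjugate of $|A|_\infty$ is allowed, whatever the fixed number of conjugates of $|B|_\infty$.
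\end{teo}

\begin{proof}
Let $Z=\sum_kZ_k$ and $S=\sum_k|Z_k|_\infty$. We first show that $h_{|Z|}(\lambda)\le h_S(\lambda)$ for $\lambda>0$. We may assume that $h_S(\lambda)<\infty$, so that $\tau(qSq)<\infty$ for every $\tau$-finite projection $q$. Consider the polar decompositions $Z=W|Z|$ and $Z_k=W_k|Z_k|$. Let $q\le e_{|Z|}(\lambda)$ be $\tau$-finite, and put $q'=WqW^*$, a projection with $\tau(q')=\tau(q)$. Then
\[
q|Z|q=\sum_k\big(|Z_k|^{1/2}W_k^*Wq\big)^*\big(|Z_k|^{1/2}q\big).
\]
The squared $L^2(\tau)$-norms of the two factors in the $k$-th term are $\tau(q'|Z_k^*|q')$ and $\tau(q|Z_k|q)$. They are finite, since $|Z_k|,|Z_k^*|\le|Z_k|_\infty$. By the Cauchy--Schwarz inequality and Lemma \ref{lem fan},
\[
\tau(q|Z|q)\le\tfrac12\big(\tau(q'Sq')+\tau(qSq)\big)\le\lambda\,\tau(q)+h_S(\lambda).
\]
Taking the supremum over $q$ gives $h_{|Z|}\le h_S$. Since $h_{|Z^*|}=h_{|Z|}$, Theorem \ref{teo conj} yields
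\[
h_{|Z|_\infty}(\lambda)\le2\,h_S(\lambda)\le h_{2S}(\lambda),
\]
and item 1 follows from \eqref{eq crit}.

\pausa
For item 2, let $Z=A+B$. The inequality $d_{|Z|_\infty}\le2\,d_{|Z|}$ shows that $\lambda_j(|Z|_\infty)\le\lambda_{\lceil j/2\rceil}(|Z|)$ for all $j$. In a spectral decomposition of $|Z|_\infty$ into rank one terms, let $C_1$ collect the terms of odd index and $C_2$ those of even index. Then $\lambda_i(C_l)\le\lambda_i(|Z|)$ for all $i$, so each $C_l$ lies below a unitary conjugate of $|Z|$. Now apply \eqref{eq Tho} to each of the two conjugates, and use that $|A|\le|A|_\infty$ and $|B|\le|B|_\infty$.

\pausa
To see that the constants are optimal, take rank one projections $P,Q\in M_2$ that do not commute, and $0<\alpha<\pi$. Let $A=P$, $B=e^{i\alpha}Q$ and $Z=A+B$. Then $|A|_\infty=P$ and $|B|_\infty=Q$, so the right hand sides in items 1 and 2 have trace $4$. Since
\[
ZZ^*-Z^*Z=-2i\sin\alpha\,(PQ-QP)\ne0,
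\]
the matrices $|Z|$ and $|Z^*|$ are distinct and have the same eigenvalues. Hence their top eigenspaces are distinct lines, and $|Z|_\infty=\|Z\|\,I$. The trace of this matrix tends to $4$ as $Q\to P$ and $\alpha\to0$.

\pausa
For the last claim, use the first pair $A,B$ in the proof of Theorem \ref{teo p=2}. Then $\lambda_2(|A+B|_\infty)=1$. However, the second eigenvalue of a sum of one conjugate of $|A|_\infty$ and $N$ conjugates of $|B|_\infty$ is at most $2N\sin(\theta/2)$, which tends to $0$ with $\theta$.
\end{proof}

\section{Appendix: construction of the coupling}

\begin{proof}[Proof of Proposition \ref{pro pi}]
Let $F(s,t)=\tau(p(s,t))$. We first consider $s>0$ and $t\ne0$. The function $F$ is non-increasing in each variable and equals $d_A(s)$ for $t<0$. It tends to $0$ when $s\to\infty$ or $t\to\infty$, because $F(s,t)\le\min\{d_A(s),d_B(t)\}$.

\pausa
Let $s<s'$ and $t<t'$. The projections $p(s',t)$ and $p(s,t')$ have infimum $p(s',t')$, and their supremum lies below $p(s,t)$. By \eqref{eq kap},
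\begin{equation}\label{eq rect}
F(s,t)-F(s',t)-F(s,t')+F(s',t')\ge0 .
\end{equation}
By \eqref{eq lip},
\[
0\le F(s,t)-F(s',t)\le d_A(s)-d_A(s'),
\]
so $F$ is right continuous in $s$, uniformly in $t$. The same argument, with $B$ in place of $A$, gives right continuity in $t$ for $t>0$, while for $t<0$ the function $F$ does not depend on $t$. We set $F(s,0)=\lim_{t\downarrow0}F(s,t)$. With this extension $F$ is jointly right continuous on $(0,\infty)\times\R$, and it still satisfies \eqref{eq rect}.

\pausa
The Lebesgue--Stieltjes construction now gives a Borel measure $\pi_1$ on $(0,\infty)\times\R$ whose value on $(s,s']\times(t,t']$ is the left hand side of \eqref{eq rect}. Letting $s',t'\to\infty$, we get $\pi_1\big((s,\infty)\times(t,\infty)\big)=F(s,t)$. Since $F$ does not depend on $t<0$, the measure $\pi_1$ is concentrated on $\Omega\cap\{x>0\}$.

\pausa
Exchanging the roles of $A$ and $B$, we obtain a measure $\pi_2$ on $\Omega\cap\{y>0\}$ with $\pi_2(Q(s,t))=F(s,t)$ for $t>0$ and $s\ne0$. The measures $\pi_1$ and $\pi_2$ agree on the sets $Q(s,t)$ with $s,t>0$, and hence on all Borel subsets of $(0,\infty)^2$. So they define a measure $\pi$ on $\Omega$ with the required property.

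\pausa
Finally, the sets $Q(s,t)$ with $s>0$ and $t\neq 0$ are closed under intersection and have finite measure. They exhaust $\Omega\cap\{x>0\}$ and generate its Borel sets. Thus they determine $\pi$ on this set, and by symmetry $\pi$ is also determined on $\Omega\cap\{y>0\}$. This proves uniqueness.
\end{proof}

\end{document}
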